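\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\UU}{\mathbb U}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\iid}{\hat\theta_n^{\mathrm{iid}}}
\newcommand{\mf}{\hat\theta_n^{\mathrm{MF}}}
\newcommand{\mle}{\hat\theta_n^{\mathrm{MLE}}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\diag}{diag}

\title{Efficient estimation in Gaussian mixture models\\ with Ising labels at all temperatures}
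\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study estimation of the mean in the symmetric two-component Gaussian mixture with dependent labels. Lee, Mukherjee and Mukherjee found the efficiency bound for Curie--Weiss labels, and for high temperature Ising labels on graphs of degree much larger than $\sqrt{n\log n}$. We prove local asymptotic normality, with an explicit information matrix, for every ferromagnetic Ising model whose coupling matrix has bounded row sums and satisfies $\tr A_n^2=o(n)$. The temperature is arbitrary, the degrees may diverge arbitrarily slowly, and the graph need not be regular or connected. We also prove local asymptotic normality for the stationary Ising field on $\mathbb Z^D$ at every temperature, including the critical one. In both settings the maximum likelihood estimator is efficient. Finally, for arbitrary label distributions, the estimator that ignores the dependence is efficient at every parameter value if and only if the labels have entropy $n\log2-o(n)$.
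\end{abstract}

\section{Introduction}
Hidden Markov random fields describe noisy observations of labels that interact along a network. Their likelihood is the partition function of a spin system in a random field. This makes the basic questions of efficiency theory hard: how much information do the data carry, and which estimators extract all of it? Lee, Mukherjee and Mukherjee \cite{LMM} recently took up these questions for Gaussian mixtures with Ising labels. They left open the critical and low temperature regimes beyond the complete graph, as well as lattices. This paper treats these cases.

\subsection{Problem formulation and challenges}
Let $\Q_n$ be a known distribution on $\{-1,1\}^n$ and let $d$ be fixed. The data are the rows of an $n\times d$ matrix $X$ generated by
\begin{equation}\label{eq:model}
Z\sim\Q_n,\qquad X_i\mid Z\overset{\text{ind}}{\sim}N_d(\theta Z_i,\Id),\qquad i=1,\dots,n.
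\end{equation}
To fix the sign, the true value $\theta_0$ lies in $\Theta:=\{\theta:\theta_1>0\}$, and estimators maximize over the closure of $\Theta$. Our main example is the Ising model
\begin{equation}\label{eq:ising}
\Q_n(z)\propto \exp\big(\tfrac\beta2 z^\top A_nz\big),\qquad\beta>0.
\end{equation}
Throughout, $A_n$ is symmetric with nonnegative entries and zero diagonal, and its row sums are bounded uniformly in $n$.

Let $\iid$ maximize $\sum_i\log\cosh(\theta^\top X_i)-n|\theta|^2/2$, the log-likelihood for independent uniform labels. By \cite[Theorem 2.2]{LMM}, for every $\Q_n$,
\begin{equation}\label{eq:iid}
\sqrt n(\iid-\theta_0)=I_0(\theta_0)^{-1}\Delta_n^{\rm iid}+o_p(1),\qquad
\Delta_n^{\rm iid}:=\frac1{\sqrt n}\sum_{i=1}^n\big(X_i\tanh(\theta_0^\top X_i)-\theta_0\big).
\end{equation}
Here $\Delta_n^{\rm iid}$ is asymptotically normal, with covariance matrix $I_0(\theta_0):=\Id-\E X_1X_1^\top\sech^2(\theta_0^\top X_1)\succ0$. The same paper proves local asymptotic normality (LAN) for the Curie--Weiss model. It also proves LAN when $\beta<1$, the maximal row sum tends to $1$, and
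\begin{equation}\label{eq:old}
\max_i\sum_jA_n(i,j)^2=o\big((n\log n)^{-1/2}\big).
\end{equation}

These proofs compute the posterior mean of $\sum_iX_iZ_i$ up to $o_p(\sqrt n)$. Such precision requires large degrees, and concentration bounds for random field Ising models that are available at high temperature \cite{LDM}. We avoid this computation. A change of variables shows that LAN follows from a law of large numbers for the posterior \emph{variance} at the single point $\theta_0$. At that point the true labels are a sample from the posterior, so any estimator of a function of the labels bounds its posterior variance.

\subsection{Summary of results}
\begin{itemize}
\item Section \ref{sec:naive} characterizes, among all label distributions, those for which $\iid$ is efficient.
\item Section \ref{sec:mf} contains the main theorem. It gives LAN and the information matrix for every $\beta$ under the sole condition $\tr A_n^2=o(n)$. For an adjacency matrix divided by its maximal degree, this holds as soon as that degree diverges. In particular, $\iid$ is efficient at $\beta=1$, as conjectured in \cite{LMM}. Their variational estimator $\mf$ is efficient under the assumptions for which they proved its asymptotic normality.
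\item Section \ref{sec:lattice} proves LAN on $\mathbb Z^D$ at every temperature. There $\iid$ is never efficient, which confirms a prediction made in \cite{LMM} from simulations.
\end{itemize}

\begin{table}[h]
\centering
\caption{Conditions under which LAN is proved. In the first three rows, $A_n$ is an adjacency matrix divided by its maximal degree $d_{\max}$.}
\smallskip
\begin{tabular}{lll}
\toprule
Labels & \cite{LMM} & This paper\\
\midrule
Ising, $\beta<1$ & $d_{\max}\gg\sqrt{n\log n}$ & $d_{\max}\to\infty$\\
Ising, $\beta=1$ & complete graph & $d_{\max}\to\infty$\\
Ising, $\beta>1$ & complete graph & $d_{\max}\to\infty$\\
Stationary Ising field on $\mathbb Z^D$, $D\ge2$ & open & all $\beta$\\
General $\Q_n$ & not treated & entropy $n\log2-o(n)$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Notations}
We write $|\cdot|$, $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_2$ for the Euclidean, operator, Frobenius and $L^2(\PP)$ norms. Products, powers and scalar functions of vectors in $\R^n$ are taken entrywise. For random vectors in $\R^n$, $u\approx v$ means $\E|u-v|^2=o(n)$. The uniform law on $\{-1,1\}^n$ is $\UU_n$, Shannon entropy is $\Ent$, and $\phi$ is the standard normal density. Probabilities are under $P_{\theta_0}$ unless indicated otherwise. We set
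\[
t:=|\theta_0|,\qquad Y:=X\theta_0/t=tZ+\xi,\qquad \xi\sim N_n(0,\Id).
\]
The components of the $X_i$ orthogonal to $\theta_0$ are independent of $(Z,\xi)$. Under every $\Q_n$, the vectors $Z_iX_i$ are i.i.d.\ $N_d(\theta_0,\Id)$ and independent of $Z$.

\section{Main results}
\subsection{Efficiency and the maximum likelihood estimator}
Let $F_n(y):=\log\sum_z\Q_n(z)e^{y^\top z}$. Up to a term free of $\theta$, the log-likelihood is $\ell_n(\theta)=F_n(X\theta)-n|\theta|^2/2$. The vector $T_n(\theta):=n^{-1/2}(X^\top Z-n\theta)$ is standard normal under $P_\theta$. The normalized score, observed information and Fisher information are
\[
\Delta_n(\theta):=\frac{\nabla\ell_n(\theta)}{\sqrt n}=\E_\theta[T_n\mid X],\qquad
H_n(\theta):=-\frac{\nabla^2\ell_n(\theta)}n=\Id-\Cov_\theta(T_n\mid X),
\]
and $I_n(\theta):=\Cov_\theta(\Delta_n(\theta))$. We omit the argument when it is $\theta_0$. The law of $(T_n,\Delta_n^{\rm iid})$ does not depend on $\Q_n$, so $\E\Delta_n(\Delta_n^{\rm iid})^\top=\E T_n(\Delta_n^{\rm iid})^\top=I_0$. Hence
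\begin{equation}\label{eq:pyth}
I_n-I_0=\Cov(\Delta_n-\Delta_n^{\rm iid}),\qquad I_0\preceq I_n\preceq\Id .
\end{equation}

\begin{defi}
The model is \emph{LAN} at $\theta_0$ if $I_n^{-1/2}\Delta_n\xrightarrow{d}N_d(0,\Id)$ and, for every $h\in\R^d$,
\[
\ell_n(\theta_0+h/\sqrt n)-\ell_n(\theta_0)=h^\top\Delta_n-\tfrac12h^\top I_nh+o_p(1).
\]
An estimator $\hat\theta_n$ is then \emph{efficient} if $\sqrt n(\hat\theta_n-\theta_0)=I_n^{-1}\Delta_n+o_p(1)$.
\end{defi}

We let the information depend on $n$ because the graphs need not converge. Along any subsequence on which $I_n$ converges, these are the usual notions. An efficient estimator is regular and attains the bound in the convolution theorem \cite[Chapter 8]{vdV}.

\begin{lemma}\label{lem:mle}
For arbitrary $\Q_n$, if the model is LAN at $\theta_0$, then every maximizer $\mle$ of $\ell_n$ is efficient.
\end{lemma}

\subsection{Optimality of the naive estimator}\label{sec:naive}
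\begin{thm}\label{thm:entropy}
For arbitrary label distributions $\Q_n$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\KL(\Q_n\|\UU_n)=o(n)$, that is, $\Ent(Z)=n\log2-o(n)$.
\item[(b)] $I_n(\theta)\to I_0(\theta)$ for every $\theta\in\Theta$.
\item[(c)] At every $\theta\in\Theta$, the model is LAN and $\iid$ is efficient.
\end{enumerate}
\end{thm}

\subsection{Mean-field Ising models at all temperatures}\label{sec:mf}
Put $B:=\beta A_n$ and, for $x\in[-1,1]^n$,
\[
\Phi(x):=\tfrac12x^\top Bx-\sum_i\mathcal I(x_i),\qquad
\mathcal I(s):=\tfrac{1+s}2\log(1+s)+\tfrac{1-s}2\log(1-s).
\]
This function has a unique maximizer $x^*$ on $[0,1]^n$ (Lemma \ref{lem:det}). Let $b^*:=Bx^*$. For $b\in\R$, let $\E_b$ refer to a single pair $(Z_1,X_1)$ with $\E_bZ_1=\tanh b$ and $X_1\mid Z_1\sim N_d(\theta_0Z_1,\Id)$. Define
\[
\big(\alpha_0(b),\alpha_1(b),\alpha_2(b)\big):=\E_b\big[(1,\,X_1,\,X_1X_1^\top)\sech^2(b+\theta_0^\top X_1)\big].
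\]
These functions are smooth, bounded and Lipschitz. The functions $\alpha_0,\alpha_2$ are even and $\alpha_1$ is odd. Let $W:=\diag(\alpha_0(b_i^*))$, and let $\mathbf a$ be the $n\times d$ matrix with rows $\alpha_1(b_i^*)^\top$.

\begin{thm}\label{thm:mf}
Let $\Q_n$ be the Ising model \eqref{eq:ising} with $\tr A_n^2=o(n)$. For every $\beta>0$ and $\theta_0\in\Theta$, the model is LAN, $\mle$ is efficient, and $I_n=\Gamma_n+o(1)$, where
\begin{equation}\label{eq:Gamma}
\Gamma_n:=\Id-\frac1n\sum_{i=1}^n\alpha_2(b_i^*)-\frac1n\,\mathbf a^\top(\Id-BW)^{-1}B\,\mathbf a .
\end{equation}
\end{thm}

The next corollary shows that $\tr A_n^2=o(n)$ is the exact replacement for \eqref{eq:old}.

\begin{cor}\label{cor:iff}
Let $\Q_n$ be any Ising model \eqref{eq:ising} and fix $\theta_0$. The model is LAN with $\iid$ efficient if and only if $\tr A_n^2=o(n)$ and $|x^*|^2=o(n)$. The second condition is automatic when $\limsup_n\beta\|A_n\|\le1$, in particular when $\beta\le1$ and the maximal row sum tends to $1$.
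\end{cor}

For $\beta>1$, let $m$ be the positive root of $m=\tanh(\beta m)$. The estimator $\mf$ of \cite{LMM} is the $\theta$-component of the minimizer of
\[
\tfrac12|\theta|^2+\tfrac\beta2u^2-\tfrac1n\sum_i\log\cosh(\beta u+\theta^\top X_i)
\]
over $\theta$ and $|u|\le1$.

\begin{cor}\label{cor:reg}
Suppose that $\beta>1$, $\tr A_n^2=o(n)$, and the row sums $R_i$ of $A_n$ satisfy $\sum_i(R_i-1)^2=o(n)$. Then the model is LAN and
\[
I_n\to I_\beta:=\Id-\alpha_2(\beta m)-\frac{\beta\,\alpha_1(\beta m)\alpha_1(\beta m)^\top}{1-\beta\alpha_0(\beta m)} .
\]
Moreover, $\mf$ is efficient under the hypotheses of \cite[Theorem 2.8]{LMM}. These are \eqref{eq:old}, $\max_iR_i\to1$, $\sum_i(R_i-1)^k=o(\sqrt n)$ for $k=1,2$, and $\limsup_n\lambda_2(A_n)/\lambda_1(A_n)<1$.
\end{cor}

\subsection{Lattices at all temperatures}\label{sec:lattice}
Let $D\ge2$, $\Lambda:=\{1,\dots,L\}^D$ and $n=L^D$. Let $\mu^\pm$ be the plus and minus Gibbs states on $\mathbb Z^D$ with nearest-neighbor coupling $J=\beta/(2D)$, and let $\beta_c$ be the critical value of $\beta$.

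\begin{thm}\label{thm:lattice}
Let $\Q_n$ be the marginal of $\frac12(\mu^++\mu^-)$ on $\Lambda$. For every $\beta>0$ and $\theta_0\in\Theta$, the model is LAN, $\mle$ is efficient, and $I_n$ converges to a limit different from $I_0$. For $\beta\le\beta_c$, the same holds, with the same limit, for the model \eqref{eq:ising} in which $2DA_n$ is the adjacency matrix of $\Lambda$.
\end{thm}

\section{Discussion}
\subsection{Connections with literature}
\emph{Hidden Markov random fields.} The closest work is \cite{LMM}, which introduced the problem, the estimator $\mf$ and the matrix $I_\beta$. LAN for hidden Markov chains is due to Bickel and Ritov \cite{BR}. On lattices, Comets and Gidas \cite{CG} proved consistency of the MLE regardless of phase transitions. Lemma \ref{lem:mle} follows the scheme of Ibragimov and Has'minskii \cite{IH}.

\smallskip\noindent
\emph{Mean-field models.} The condition $\tr A_n^2=o(n)$ comes from Basak and Mukherjee \cite{BM}, who used it to approximate the log-partition function up to $o(n)$. Conditionally centered sums are a standard tool \cite{CJ,Cha,Deb}. The use of a Gaussian observation to bound entropies and posterior covariances comes from Eldan \cite{Eld} and El Alaoui and Montanari \cite{EM}. It is combined with the FKG inequality in \cite{EEGP} to study dynamics. Domination of covariances by increasing functions goes back to Newman \cite{New}. Our proof of Theorem \ref{thm:mf} rests on a cubic majorant that is increasing in the labels and reduces, at the true labels, to a polynomial in the noise.

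\smallskip\noindent
\emph{Random field Ising models on lattices.} Ding, Song and Sun \cite{DSS} proved that boundary influence is largest at zero field, which gives exponential decay for $\beta<\beta_c$. To reach $\beta_c$, we add to their induction a step that gains at sites with a large field. For $D=2$ and i.i.d.\ Gaussian fields, exponential decay is known at all temperatures \cite{DX,AHP}. Our fields have dependent signs.

\subsection{Future research directions}
The natural final statement would be LAN for \emph{every} model \eqref{eq:ising}, and we do not prove it. Our theorems do not cover bounded-degree expanders, or boxes with free boundary when $\beta>\beta_c$. We also assume that $\beta$ is known, and we give no fast algorithm for the MLE in the cases where neither $\iid$ nor $\mf$ is shown to be efficient.

\subsection{Proof organization}
Section \ref{pf:gen} gives two criteria for LAN and proves Lemma \ref{lem:mle}. Sections \ref{pf:ent}, \ref{pf:mf} and \ref{pf:lat} prove the three theorems, and Section \ref{pf:cor} proves the corollaries. We freely use the FKG, GKS and GHS inequalities and the random-cluster representation \cite{FV,GHS,Gri}. Auxiliary notation is local to each proof. Constants never depend on $n$.

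\section{Proof of the main results}
\subsection{Criteria for LAN and proof of Lemma \ref{lem:mle}}\label{pf:gen}
For a smooth $F:\R^n\to\R$, define
\[
\Delta^F(\theta;X):=n^{-1/2}\big(X^\top\nabla F(X\theta)-n\theta\big),\qquad
H^F(\theta;X):=\Id-n^{-1}X^\top\nabla^2F(X\theta)X .
\]
For $F=F_n$ these are $\Delta_n(\theta)$ and $H_n(\theta)$.

\begin{lemma}\label{lem:crit}
Let $\Q_n$ be arbitrary and let $\Gamma_n$ be bounded, symmetric and deterministic. Either of the following implies LAN at $\theta_0$ with $I_n=\Gamma_n+o(1)$.
\begin{enumerate}
\item[(a)] $H_n(\theta_0)=\Gamma_n+o_p(1)$.
\item[(b)] $\Gamma_n\equiv\Gamma$, and for every $\epsilon>0$ there are smooth functions $\tilde F_n$ and a matrix $\Gamma^\epsilon$ such that $\|\Gamma^\epsilon-\Gamma\|\le\epsilon$ and, for all $K$,
\[
\limsup_n\E|\Delta_n-\Delta^{\tilde F_n}(\theta_0)|^2\le\epsilon,\qquad
\sup_{|\theta-\theta_0|\le K/\sqrt n}\|H^{\tilde F_n}(\theta)-\Gamma^\epsilon\|=o_p(1).
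\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $h$. Let $\theta_n:=\theta_0+h/\sqrt n$ and $M:=\Id+h\theta_0^\top/(t^2\sqrt n)$, so that $M\theta_0=\theta_n$. Given $Z$, the rows of $XM$ are independent $N_d(Z_iM^\top\theta_0,M^\top M)$. Each has $\chi^2$-divergence $O(1/n)$ from the corresponding row of $X$. Thus, for large $n$ and all Borel sets $E$,
\begin{equation}\label{eq:transfer}
\PP(XM\in E)\le C_h\,\PP(X\in E)^{1/2}.
\end{equation}
The definitions give
\begin{align*}
\Id-H^F(\theta_0;XM)&=M^\top\big(\Id-H^F(\theta_n;X)\big)M,\\
(\Delta^F-\Delta^{\tilde F})(\theta_0;XM)&=M^\top(\Delta^F-\Delta^{\tilde F})(\theta_n;X).
\end{align*}
Under (a), \eqref{eq:transfer} therefore yields $H_n(\theta_n)=\Gamma_n+o_p(1)$. Under (b), it yields
\[
\limsup_n\PP\big(|\Delta_n(\theta_n)-\Delta^{\tilde F_n}(\theta_n)|>\delta\big)\le2C_h\sqrt\epsilon/\delta .
\]
Also $\Delta^{\tilde F_n}(\theta_n)=\Delta^{\tilde F_n}(\theta_0)-\Gamma^\epsilon h+o_p(1)$. Letting $\epsilon\to0$ gives $\Delta_n(\theta_n)=\Delta_n-\Gamma h+o_p(1)$.

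Under $P_{\theta_n}$, all moments of $\Delta_n(\theta_n)$ and $H_n(\theta_n)$ are bounded, because $T_n(\theta_n)$ is standard normal. Both likelihood ratios between $P_{\theta_0}$ and $P_{\theta_n}$ have second moment at most $e^{|h|^2}$, which is the value when $Z$ is observed. So the two statistics are bounded in $L^2(P_{\theta_0})$, uniformly for bounded $h$, and the convergences above hold in $L^1$. Integrating along the segment from $\theta_0$ to $\theta_n$ gives
\[
\mathcal L_n(h):=\ell_n(\theta_n)-\ell_n(\theta_0)=h^\top\Delta_n-\tfrac12h^\top\Gamma_nh+o_p(1).
\]
Take any subsequence along which $\Gamma_n\to\Gamma$ and $\Delta_n\xrightarrow d\Delta$. The variables $e^{\mathcal L_n(h)}$ are uniformly integrable with mean one. Hence $\E e^{h^\top\Delta}=e^{h^\top\Gamma h/2}$ for all $h$, and $\Delta\sim N_d(0,\Gamma)$. Since $\E|\Delta_n|^4$ is bounded, $I_n\to\Gamma$ along the subsequence.
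\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mle}]
The function $\mathcal L_n(h)+|h|^2/2$ is convex, so the LAN expansion holds uniformly on compact sets. Since $I_n\succeq I_0\succ0$, it suffices to prove that $\sqrt n(\mle-\theta_0)$ is tight.

The matrices $X_iX_i^\top$ are i.i.d.\ under every $\Q_n$. The Hellinger affinity $\rho(\theta)$ between their laws at $\theta$ and $\theta_0$ equals the affinity between the corresponding balanced mixtures. It is at most $1-c|\theta-\theta_0|^2$ near $\theta_0$, because $I_0\succ0$. It is less than one for $\theta\ne\pm\theta_0$, and it is at most $2e^{-(|\theta|-t)^2/8}$. Thus $\rho(\theta)\le e^{-c|\theta-\theta_0|^2}$ outside any fixed neighborhood of $-\theta_0$. By data processing, $\E e^{\mathcal L_n(h)/2}\le e^{-c|h|^2}$ for the corresponding $h$.

By convexity, the maximum of $\mathcal L_n$ on a unit cube exceeds its maximum on the vertices by at most $d/8$. As $\mathcal L_n(0)=0$, Markov's inequality gives, for large $n$,
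\[
\PP\big(\sqrt n|\mle-\theta_0|>K\big)\le e^{d/16}\sum_{h\in\mathbb Z^d,\ |h|\ge K-\sqrt d}e^{-c|h|^2}.
\]
The right side tends to zero as $K\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:entropy}}\label{pf:ent}
Let $\mu:=\E[Z\mid Y]$, $\tau:=\tanh(tY)$ and $\epsilon_n(t):=n^{-1}\E|\mu-\tau|^2$. The score of $Y$ for the scalar parameter $t$ is $S_t:=Y^\top\mu-nt$. Put $S_t^0:=Y^\top\tau-nt$. Splitting \eqref{eq:pyth} along $\theta_0$ and its orthogonal complement gives
\begin{equation}\label{eq:split}
\tr(I_n-I_0)=\tfrac1n\|S_t-S_t^0\|_2^2+(d-1)\epsilon_n(t),\qquad
\|S_t-S_t^0\|_2^2=\|S_t\|_2^2-\|S_t^0\|_2^2 .
\end{equation}
With $w(y):=e^{-t^2/2}\sech(ty)\phi(y)$, we have, for $z=\pm1$,
\begin{equation}\label{eq:w}
(z-\tanh ty)\,\phi(y-tz)=z\,w(y).
\end{equation}
All functions of $Y$ below are smooth, and they and their gradients have polynomial growth. The following lemma is used for the converse.

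\begin{lemma}\label{lem:converse}
Let $v:\R^n\to\R^n$ be such that $v_i(y)$ does not depend on $y_i$. Then
\[
|\E Z^\top v(Y)|\le C(t)\,\|S_t-S_t^0\|_2\,\big(\E|v|^2+\E\|\nabla v\|_F^2\big)^{1/2},
\]
where $C(t)$ is locally bounded on $(0,\infty)$. In particular, for any $\Q_n$ and any $A_n$ as in \eqref{eq:ising},
\begin{equation}\label{eq:energy}
|\E Z^\top A_nZ|\le Cn\sqrt{\tr(I_n-I_0)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $p(y):=y^3-(t^2+3)y$, so that $\E[p(Y_i)\mid Z]=0$. Let $f:=\sum_ip(Y_i)v_i$. In
\[
\E(S_t-S_t^0)f=\sum_{i,j}\E\,Y_j(Z_j-\tau_j)p(Y_i)v_i
\]
the terms with $j\neq i$ vanish. By \eqref{eq:w}, the others add up to $\E Z^\top v\cdot\int yp(y)w(y)\,dy$. Since $\sech(ty)$ decreases in $|y|$, Gaussian integration by parts gives $\int y^4w\le3\int y^2w$. So $\int ypw\le-t^2\int y^2w<0$.

To bound $\E f^2$, fix $i\ne j$ and condition on $Z$ and $(Y_k)_{k\ne i,j}$. The mean of $p(Y_i)v_i\,p(Y_j)v_j$ then factors as $\E_{Y_j}[p(Y_j)v_i]\,\E_{Y_i}[p(Y_i)v_j]$. By the Gaussian Poincar\'e inequality, the first factor is at most $C(\E_{Y_j}(\partial_jv_i)^2)^{1/2}$ in absolute value, and similarly for the second. Hence $\E f^2\le C(\E|v|^2+\E\|\nabla v\|_F^2)$, and Cauchy--Schwarz proves the first claim. For \eqref{eq:energy}, take $v(y)=A_ny$.
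\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
\textbf{(a) implies (b).} The posterior under $\UU_n$ is the product measure with mean $\tau$. By the chain rule, $\KL(\Q_n\|\UU_n)$ is at least the expected divergence between the two posteriors. This is at least the sum of the divergences between their marginals. Pinsker's inequality now gives $\epsilon_n(t)\le2\KL(\Q_n\|\UU_n)/n\to0$ for every $t$.

Let $r(y):=w(y)^{-1}\int_y^\infty uw(u)\,du$. This function is even, and $0\le r\le1$ because $\sech$ decreases on $[0,\infty)$. By \eqref{eq:w} and integration by parts in $Y_i$ given $Z$,
\begin{equation}\label{eq:stein}
\E(S_t-S_t^0)f(Y)=\sum_i\E\,r(Y_i)(\mu_i-\tau_i)\partial_if(Y)\le\big(n\epsilon_n(t)\,\E|\nabla f|^2\big)^{1/2}.
\end{equation}
We apply this to a smoothed score. Fix $\rho\in(0,1)$, put $t':=t/\rho$, and let
\[
f(y):=\E S_t\big(\rho y+\sqrt{1-\rho^2}\,\xi'\big),\qquad \xi'\sim N_n(0,\Id).
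\]
Write $\E^{s}$ for expectation at signal strength $s$. Then $\E^sf=\E^{\rho s}S_t$. Differentiating at $s=t'$ gives $\E^{t'}[S_{t'}f]=\rho\|S_t\|_2^2$. Jensen's inequality gives $\E^{t'}f^2\le\|S_t\|_2^2$. Since
\[
\nabla f(y)=\frac{\rho}{\sqrt{1-\rho^2}}\,\E\big[\xi'S_t\big(\rho y+\sqrt{1-\rho^2}\,\xi'\big)\big],
\]
Bessel's inequality gives $\E^{t'}|\nabla f|^2\le\|S_t\|_2^2/(1-\rho^2)$. So \eqref{eq:stein} at $t'$ yields
\[
\rho\,\|S_t\|_2\le\big(\E^{t'}(S^0_{t'})^2\big)^{1/2}+\Big(\frac{n\epsilon_n(t')}{1-\rho^2}\Big)^{1/2}.
\]
The quantity $n^{-1}\E^{t'}(S_{t'}^0)^2$ is free of $n$ and continuous in $t'$. Let $n\to\infty$ and then $\rho\to1$. We obtain $\|S_t\|_2^2\le\|S_t^0\|_2^2+o(n)$, and (b) follows from \eqref{eq:split}.

\smallskip\noindent
\textbf{(b) and (c) are equivalent.} Under (b), $\E|\Delta_n-\Delta_n^{\rm iid}|^2\to0$. Take $\tilde F_n(y)=\sum_i\log\cosh y_i$. Then $H^{\tilde F_n}(\theta)$ is an average of i.i.d.\ terms whose derivatives in $\theta$ are bounded by $C|X_i|^3$. Lemma \ref{lem:crit}(b) gives LAN, and \eqref{eq:iid} gives efficiency. Conversely, (c) and \eqref{eq:iid} give (b) by comparing limit laws. Both implications hold at each fixed $\theta_0$.

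\smallskip\noindent
\textbf{(b) implies (a).} Let $\Sigma:=\Cov(Z\mid Y)$ and $\lambda:=t^2$. We use two identities for Gaussian channels \cite{GSV,PP}:
\[
\Ent(Z)=\frac12\int_0^\infty\E\tr\Sigma\,d\lambda,\qquad
\frac{d}{d\lambda}\E\tr\Sigma=-\E\|\Sigma\|_F^2 .
\]
The second gives $\int_0^\infty\E\|\Sigma\|_F^2\,d\lambda\le n$. Since $\E\tr\Sigma+n\epsilon_n=\E|Z-\tau|^2$ does not depend on $\Q_n$, the first gives
\begin{equation}\label{eq:area}
\frac1n\KL(\Q_n\|\UU_n)=\frac12\int_0^\infty\epsilon_n\,d\lambda .
\end{equation}
The integrand is dominated by the integrable function $\E(Z_1-\tau_1)^2$.

Let $v_i:=\E[Z_i\mid (Y_j)_{j\ne i}]$, so that $\mu_i=(v_i+\tau_i)/(1+v_i\tau_i)$. Then $|\mu_i-\tau_i|\le2|v_i|$, and so $\E Z^\top v=\E|v|^2\ge n\epsilon_n/4$. For $j\ne i$, differentiation gives $t|\Sigma_{ij}|=|\partial_j\mu_i|\ge\frac14(1-\tau_i^2)|\partial_jv_i|$. As $\tau_i^2$ is independent of $(Y_j)_{j\ne i}$, we get $\E\|\nabla v\|_F^2\le C(t)\E\|\Sigma\|_F^2$. By Lemma \ref{lem:converse},
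\[
\epsilon_n\le C(t)\,\big(\tr(I_n-I_0)\big)^{1/2}\big(1+n^{-1}\E\|\Sigma\|_F^2\big)^{1/2}.
\]
By Cauchy--Schwarz and bounded convergence, $\int\epsilon_n\,d\lambda\to0$ over every compact subinterval of $(0,\infty)$. Now \eqref{eq:area} gives (a).
\end{proof}

\subsection{Proof of Theorem \ref{thm:mf}}\label{pf:mf}
Let $\bar b$ bound the row sums of $B$, so that $\|B\|\le\bar b$. We need four lemmas. The first is deterministic and does not use the trace condition.

\begin{lemma}\label{lem:det}
The function $\Phi$ has a unique maximizer $x^*$ on $[0,1]^n$. It satisfies $x^*=\tanh b^*$ and
\begin{equation}\label{eq:growth}
\Phi(x^*)-\Phi(x)\ge\frac1{12}\sum_i\big(x_i^2-(x_i^*)^2\big)^2,\qquad x\in[-1,1]^n .
\end{equation}
There are $C$ and $\kappa<1$ such that $\|(BW)^k\|\le C\kappa^k$ for all $k$ and $n$.
\end{lemma}

\begin{proof}
Replacing each $x_i$ by $|x_i|$ does not decrease $\Phi$. On $[0,1]^n$, substitute $s=x^2$. The functions $\sqrt{s_is_j}$ are concave, and $\mathcal I(\sqrt{s_i})=\sum_{k\ge1}s_i^k/(2k(2k-1))$. Thus $\Phi(\sqrt s)+|s|^2/12$ is concave, which gives uniqueness and \eqref{eq:growth}. Since $\mathcal I'=\tanh^{-1}$ diverges at $\pm1$, the point $x^*$ is an interior maximizer on $[-1,1]^n$. Hence $x^*=\tanh b^*$ and $B\preceq\diag(\cosh^2b_i^*)$.

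Next, $\alpha_0(b)=\E_b\Var(Z_1\mid X_1)$ is at most the error of the best linear predictor, which is $\sech^2b/(1+t^2\sech^2b)$. Therefore $W^{1/2}BW^{1/2}\preceq\kappa\,\Id$ with $\kappa:=(1+t^2\sech^2\bar b)^{-1}$. This matrix has nonnegative entries, so its norm is at most $\kappa$ by the Perron--Frobenius theorem. Finally, $\alpha_0$ is bounded away from zero on $[0,\bar b]$.
\end{proof}

From now on $\|B\|_F^2=o(n)$, and $b:=BZ$ is the vector of local fields. Given $(Z_j,X_j)_{j\ne i}$, the pair $(Z_i,X_i)$ has the law that defines $\E_{b_i}$.

\begin{lemma}\label{lem:lln}
Let $\varphi(x,z,s)$ satisfy $|\varphi|+|\partial_s\varphi|\le C(1+|x|^2)$ and $\E_s\varphi(X_1,Z_1,s)=0$ for $|s|\le\bar b$. Let $u_i(Z)$ be uniformly bounded, and suppose that flipping $Z_j$ changes $u_i$ by at most $M_{ij}$, where $\|M\|_F^2=o(n)$. Put $\zeta_i:=\varphi(X_i,Z_i,b_i)u_i(Z)$. Then $B\zeta\approx0$ and $\E|\sum_i\zeta_i|=o(n)$.
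\end{lemma}

\begin{proof}
For $i\ne j$, replace $Z_i$ by $1$ inside $u_i$, $u_j$ and $b_j$. After this replacement $\zeta_i\zeta_j$ has mean zero. So $|\E\zeta_i\zeta_j|\le C(M_{ii}+M_{ji}+B_{ji})$. Let $N$ be $B^2$ or $n^{-1}\mathbf 1\mathbf 1^\top$. In both cases $N$ has nonnegative entries, bounded row sums, and $\|N\|_F^2=o(n)$. Hence
\[
\E\zeta^\top N\zeta\le C\big(\tr N+\tr M+\|N\|_F(\|M\|_F+\|B\|_F)\big)=o(n),
\]
because a trace is at most $\sqrt n$ times the Frobenius norm.
\end{proof}

The next lemma shows that the local fields are determined up to signs, and that these signs almost commute with $B$. It replaces the regularity and connectivity assumptions.

\begin{lemma}\label{lem:fields}
Let $\sigma_i:=1$ if $b_i\ge0$ and $\sigma_i:=-1$ otherwise. Then $b\approx\sigma b^*$. If $v$ is deterministic and $|v_i|\le Cx_i^*$ for all $i$, then $B(\sigma v)\approx\sigma(Bv)$ and $|(Bv)_i|\le C'x_i^*$.
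\end{lemma}

\begin{proof}
Let $x:=\tanh b$. Lemma \ref{lem:lln} with $\varphi=z-\tanh s$ gives $Bx\approx b$. Hence $\E x^\top Bx=\E Z^\top BZ+o(n)$.

Fix $\eta>0$ and let $V:=\sqrt\eta Z+\xi$. The mutual information between $Z$ and $V$ is at most $n\eta/2$. The vector $\tilde b:=BV/\sqrt\eta$ satisfies $\E|\tilde b-b|^2=\|B\|_F^2/\eta=o(n)$. Bounding conditional entropy by cross-entropy gives
\[
\Ent(Z\mid V)\le\sum_i\E\big[\log(2\cosh\tilde b_i)-\tilde b_iZ_i\big]
=n\log2-\sum_i\E\,\mathcal I(x_i)+o(n).
\]
As $\eta$ is arbitrary, $\KL(\Q_n\|\UU_n)\ge\sum_i\E\,\mathcal I(x_i)-o(n)$. The Gibbs variational principle gives
\[
\tfrac12\E Z^\top BZ-\KL(\Q_n\|\UU_n)\ge\Phi(x^*).
\]
Thus $\E\Phi(x)\ge\Phi(x^*)-o(n)$, and \eqref{eq:growth} gives $x^2\approx(x^*)^2$. It follows that $x\approx\sigma x^*$ and, as all fields are bounded by $\bar b$, that $b\approx\sigma b^*$.

Since $|\sigma_j-\sigma_i|=1-\sigma_i\sigma_j$,
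\[
\big|\big(B(\sigma v)-\sigma(Bv)\big)_i\big|\le C\sum_jB_{ij}x_j^*(1-\sigma_i\sigma_j)=C\big(b^*-\sigma B(\sigma x^*)\big)_i .
\]
The last vector is $\approx0$, because $B(\sigma x^*)\approx Bx\approx b\approx\sigma b^*$. Finally, $|(Bv)_i|\le Cb_i^*\le C'x_i^*$.
\end{proof}

\begin{lemma}\label{lem:sobolev}
Let $v(X)\in\R^n$ be smooth, with $v$ and its derivative of polynomial growth. Let $\nabla v$ be its Jacobian in $Y$, with the orthogonal components held fixed. Then
\[
\E\Var(v^\top Z\mid X)\le t^{-2}\big(\E|v|^2+\E\|\nabla v\|_F^2\big).
\]
\end{lemma}

\begin{proof}
We have $t\,v^\top Z=(v^\top Y-\tr\nabla v)-(v^\top\xi-\tr\nabla v)$. The first bracket is a function of $X$. By Gaussian integration by parts, the second has second moment $\E|v|^2+\E\tr((\nabla v)^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mf}]
Fix a unit vector $\gamma\in\R^d$, and put $U:=X\gamma$ and $a:=\gamma^\top\alpha_1$. The matrices $\Gamma_n$ are symmetric, and bounded by Lemma \ref{lem:det}. By Lemmas \ref{lem:mle} and \ref{lem:crit}(a), it suffices to prove
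\begin{equation}\label{eq:goal}
\E\big|n^{-1}\Var(U^\top Z\mid X)-\gamma^\top(\Id-\Gamma_n)\gamma\big|\to0 .
\end{equation}
We fix an integer $K$ and send it to infinity after $n$. Constants $C_K$ and terms $o(n)$ may depend on $K$, while $C$ and $O(\cdot)$ do not.

\smallskip\noindent
\textbf{Step 1: Decomposition.} Let $\hat b:=BY/t=b+B\xi/t$, so that $\hat b\approx b$. Define
\[
P:=\sum_{k=0}^{K-1}(BW)^kB,\qquad c:=Pa(\hat b),\qquad c^\circ:=Pa(b),\qquad c^*:=Pa(b^*),\qquad\psi:=U+c .
\]
By Lemma \ref{lem:det}, $\|P\|\le C$, and so $\E|\psi|^2\le Cn$. The entries of $c$, $c^\circ$ and $c^*$ are bounded by $C_K$. Since $a$ is odd and Lipschitz, $|a(b_i^*)|\le Cx_i^*$. Repeated use of Lemma \ref{lem:fields} gives
\begin{equation}\label{eq:gauge}
a(b)\approx\sigma a(b^*),\qquad c\approx c^\circ\approx\sigma c^* .
\end{equation}
Write $U^\top Z=g+R(Z)$, where
\[
g:=\psi^\top\big(Z-\tanh(tY+b)\big),\qquad R(z):=\psi^\top\tanh(tY+Bz)-c^\top z .
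\]
With $s(u):=\sech^2(tY+u)$, the gradient of $R$ in $z\in\R^n$ is $B(\psi s(Bz))-c$. The vector $c$ was chosen to make this small at $z=Z$. Indeed, put
\[
r:=B(\psi s(\hat b))-c,\qquad r':=B(\psi s(b))-c .
\]
The $\psi_i$ have bounded fourth moments, and $s$ is bounded and Lipschitz, so $r\approx r'$. Apply Lemma \ref{lem:lln} with $u=\mathbf 1$, and with $u=c^\circ$ and $M=C\,PB$. Since $\alpha_0$ is even, we get
\[
r'\approx B\big(a(b)+\alpha_0(b)c^\circ\big)-c^\circ\approx Ba(b)+BWc^\circ-c^\circ=(BW)^KBa(b).
\]
Hence
\begin{equation}\label{eq:resid}
\E|r|^2+\E|r'|^2\le C\kappa^{2K}n+o(n).
\end{equation}

\smallskip\noindent
\textbf{Step 2: The posterior variance of $R$ is small.} The vectors $\psi$ and $r$ are functions of $X$. We have $\nabla c=P\diag(a'(\hat b))B/t$. Thus $\|\nabla c\|_F^2\le C\|B\|_F^2$ and $\|\nabla\psi\|\le C$. Also $\E\|B\diag(\psi)\|_F^2\le C_K\|B\|_F^2$. By the chain rule, the Jacobians of $r$ and of $B\psi^2$ have expected squared Frobenius norm $o(n)$. Lemma \ref{lem:sobolev} gives
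\begin{equation}\label{eq:lin}
\E\Var(r^\top Z\mid X)\le C\kappa^{2K}n+o(n),\qquad\E\Var\big((B\psi^2)^\top Z\mid X\big)\le C_Kn .
\end{equation}

It remains to treat $R_1(z):=R(z)-r^\top z$. For $\eta>0$, define
\[
R^\sharp(z):=\eta\,(B\psi^2)^\top z+\frac1{3\eta}\sum_i\big((Bz)_i-\hat b_i\big)^3 .
\]
Since $\sech^2$ is $1$-Lipschitz,
\[
|\partial_jR_1(z)|\le\sum_iB_{ij}|\psi_i|\,|(Bz)_i-\hat b_i|\le\partial_jR^\sharp(z).
\]
So $R^\sharp+R_1$ and $R^\sharp-R_1$ are increasing in $z$. The posterior is a ferromagnetic Ising model with external fields, so their posterior covariance is nonnegative by FKG. That is,
\[
\Var(R_1(Z)\mid X)\le\Var(R^\sharp(Z)\mid X).
\]
At the true labels, $BZ-\hat b=-B\xi/t$. By the Gaussian Poincar\'e inequality,
\[
\Var\Big(\sum_i(B\xi)_i^3\Big)\le9\|B\|^2\sum_i\E(B\xi)_i^4\le C\|B\|_F^2=o(n).
\]
With \eqref{eq:lin}, this shows $\limsup_nn^{-1}\E\Var(R_1(Z)\mid X)\le C_K\eta^2$. Letting $\eta\to0$, we conclude that
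\begin{equation}\label{eq:R}
\E\Var(R(Z)\mid X)\le C\kappa^{2K}n+o(n).
\end{equation}

\smallskip\noindent
\textbf{Step 3: The posterior variance of $g$.} Let $D_ig$ be half the change in $g$ when $Z_i$ goes from $-1$ to $1$, with $X$ fixed. Given $X$ and the other labels, $Z_i$ has mean $\tanh(tY_i+b_i)$ and variance $s_i(b)$. Hence $\E[g\mid X]=0$ and
\[
\Var(g\mid X)=\E\Big[\sum_i\psi_is_i(b)D_ig\ \Big|\ X\Big].
\]
By Taylor's formula,
\[
D_ig=\psi_i-\big(B(\psi s(b))\big)_i+O\Big(\sum_jB_{ij}^2|\psi_j|\Big)=U_i-r_i'+O\Big(\sum_jB_{ij}^2|\psi_j|\Big).
\]
In $L^1$, the last term contributes at most $C_K\|B\|_F^2=o(n)$ to the sum. The term $r'$ contributes at most $C\kappa^Kn+o(n)$, by \eqref{eq:resid}. For the main term, Lemmas \ref{lem:lln} and \ref{lem:fields} and \eqref{eq:gauge} give, in $L^1$,
\begin{align*}
\sum_i\psi_is_i(b)U_i&=\sum_i\big(\gamma^\top\alpha_2(b_i)\gamma+c_i^\circ a(b_i)\big)+o(n)\\
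&=\sum_i\gamma^\top\alpha_2(b_i^*)\gamma+a(b^*)^\top Pa(b^*)+o(n).
\end{align*}
Also $\|P-(\Id-BW)^{-1}B\|\le C\kappa^K$. Therefore
\[
\E\big|n^{-1}\Var(g\mid X)-\gamma^\top(\Id-\Gamma_n)\gamma\big|\le C\kappa^K+o(1).
\]
By \eqref{eq:R} and Cauchy--Schwarz, the same bound holds with $U^\top Z$ in place of $g$. Letting $K\to\infty$ proves \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Corollaries \ref{cor:iff} and \ref{cor:reg}}\label{pf:cor}
\begin{proof}[Proof of Corollary \ref{cor:iff}]
If $\tr A_n^2=o(n)$, Lemma \ref{lem:fields} gives
\begin{equation}\label{eq:en2}
\E Z^\top BZ=\E\,b^\top\tanh b=(x^*)^\top b^*+o(n),
\end{equation}
and $(x^*)^\top b^*$ is comparable to $|x^*|^2$. By Jensen's inequality, $\KL(\Q_n\|\UU_n)\le\frac12\E Z^\top BZ$. So the two conditions are sufficient, by Theorem \ref{thm:entropy}.

Conversely, efficiency of $\iid$ at $\theta_0$ implies $I_n\to I_0$. Then $\E Z^\top BZ=o(n)$ by \eqref{eq:energy}. The GKS inequality gives $\E Z_iZ_j\ge\tanh B_{ij}$, so $\tr A_n^2=o(n)$. Now \eqref{eq:en2} gives $|x^*|^2=o(n)$.

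Finally, if $\|B\|\le1+o(1)$, then
\[
|x^*|^2+\tfrac13\sum_i(x_i^*)^4\le(x^*)^\top\tanh^{-1}(x^*)=(x^*)^\top Bx^*\le|x^*|^2+o(n),
\]
which forces $|x^*|^2=o(n)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:reg}]
On $[-1,1]^n$ we have $x^\top A_nx\le\sum_iR_ix_i^2\le|x|^2+o(n)$. Since $m$ maximizes $\beta s^2/2-\mathcal I(s)$, this gives $\Phi(x^*)\le\Phi(m\mathbf 1)+o(n)$. By \eqref{eq:growth}, $x^*\approx m\mathbf 1$. Expand \eqref{eq:Gamma} in its Neumann series, which converges uniformly in $n$, and use $A_n\mathbf 1\approx\mathbf 1$. This gives $\Gamma_n\to I_\beta$.

For the second claim, evaluate the $\alpha_k$ at $\beta m$. Put $c:=\beta\alpha_1/(1-\beta\alpha_0)$ and
\[
\Psi_\theta(x):=(x+c)\tanh(\beta m+\theta^\top x)-\theta-cm .
\]
Let $\varsigma$ be the sign of $\bar Z:=n^{-1}\sum_iZ_i$. Theorem 2.8 of \cite{LMM} and its proof show that $\varsigma\bar Z\to m$ in probability, and that
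\[
V_n:=\sqrt n(\mf-\theta_0)=I_\beta^{-1}n^{-1/2}\sum_i\Psi_{\theta_0}(\varsigma X_i)+o_p(1)\xrightarrow dN_d(0,I_\beta^{-1}).
\]
The matrix $X+Zh^\top/\sqrt n$ has law $P_{\theta_0+h/\sqrt n}$. By contiguity of the joint laws with $Z$, the expansion holds for it too. By Taylor's formula and the law of large numbers given $Z$, this substitution shifts the normalized sum by $\E_{\beta m}[Z_1\nabla\Psi_{\theta_0}(X_1)]h+o_p(1)$. With $c$ held fixed, $\Psi_\theta(X_1)$ has mean zero when the parameter is $\theta$ and $\E Z_1=m$. Differentiating this identity in $\theta$ shows that the shift equals $(\Id-\alpha_2-c\alpha_1^\top)h=I_\beta h$. So $V_n\xrightarrow dN_d(h,I_\beta^{-1})$ under $\theta_0+h/\sqrt n$.

Let $(V,\Delta)$ be a subsequential limit of $(V_n,\Delta_n)$. Le Cam's third lemma gives $\E Ve^{h^\top\Delta-h^\top I_\beta h/2}=h$ for all $h$. Hence $\E V\Delta^\top=\Id$, and $\Cov(V-I_\beta^{-1}\Delta)=0$. This is efficiency.
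\end{proof}

\subsection{Proof of Theorem \ref{thm:lattice}}\label{pf:lat}
The state $\mu^+$ is translation invariant and mixing \cite{FV}. We use three further facts.
\begin{enumerate}
\item[(L1)] For $\beta<\beta_c$, $\E_{\mu^+}Z_iZ_j\le Ce^{-c|i-j|}$ \cite{ABF}.
\item[(L2)] For $\beta\le\beta_c$, the Gibbs state is unique; see \cite{ADS} and the references there.
\item[(L3)] For $\beta>\beta_c$, $\Cov_{\mu^+}(Z_i,Z_j)\le Ce^{-c|i-j|}$. For $D\ge3$ this is \cite[Theorem 1.1]{DGR}. The classical case $D=2$ is recalled in the introduction of that paper.
\end{enumerate}
Write $\langle\cdot\rangle_{J,g}$ for the Ising measure with couplings $J$ and external field $g$. When $\mathcal S=\emptyset$, the next lemma is \cite[Theorem 1.1]{DSS} for constant couplings. Case 2 of the proof is their mixture argument.

\begin{lemma}\label{lem:dss}
For $J>0$ and $k\ge1$ there is $K_0>0$ with the following property. Take a finite graph on $V$ with degrees at most $k$, and a set $\mathcal S\subset V$. Let $J'_e\in[J/2,J]$, with $J'_e=J$ if $e$ has no endpoint in $\mathcal S$. Let $g^-\le g^+$ and $h\ge0$ be fields such that:
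\begin{enumerate}
\item[(i)] for $v\notin\mathcal S$, $g_v^+-g_v^-=2h_v$;
\item[(ii)] for $v\in\mathcal S$, the numbers $g_v^\pm$ have the same sign, $|g_v^\pm|\ge K_0+J\deg v$, and either $h_v\ge J/2$, or $h_v=0$ and $g_v^+=g_v^-$.
\end{enumerate}
Then $\frac12\big(\langle\sigma_o\rangle_{J,g^+}-\langle\sigma_o\rangle_{J,g^-}\big)\le\langle\sigma_o\rangle_{J',h}$ for every $o\in V$.
\end{lemma}

\begin{proof}
Let $c_0:=\tanh(J/2)^{k+1}$, and choose $K_0$ with $e^{-2K_0}\le c_0$. Denote the two sides of the claim by $\mathcal D$ and $\mathcal U$. We induct on $|V|$, and then on the size of the support of $h$. If $h=0$, both sides vanish. Otherwise choose $v$ with $h_v>0$. Fixing $\sigma_v$ amounts to deleting $v$ and shifting the fields on its neighborhood $N(v)$. This preserves the sign and size conditions in (ii).

\smallskip\noindent
\textbf{Case 1: $v\in\mathcal S$.} Couple the values of $\sigma_v$ under $g^+$ and $g^-$ monotonically. By (ii), they differ with probability at most $e^{-2K_0}\le c_0$. In the random-cluster representation of $\langle\cdot\rangle_{J',h}$, $\mathcal U$ is the probability that $o$ is connected to the ghost vertex. By finite energy, all edges at $v$, including its ghost edge, are open with probability at least $c_0$. This settles the case $o=v$.

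For $o\ne v$, let $\mathcal U_0\le\mathcal U_1$ be the means of $\sigma_o$ on $V\setminus\{v\}$, with couplings $J'$ and with fields $h$ and $h+J\mathbf 1_{N(v)}$, respectively. The induction hypothesis bounds the conditional half-difference by $\mathcal U_0$ if the two values of $\sigma_v$ agree, and by $\mathcal U_1$ otherwise. Given the edges at $v$, the connection probability is always at least $\mathcal U_0$. It is at least $\mathcal U_1$ if they are all open. Thus $\mathcal D\le c_0\mathcal U_1+(1-c_0)\mathcal U_0\le\mathcal U$.

\smallskip\noindent
\textbf{Case 2: $v\notin\mathcal S$.} Define $\lambda^\pm$ and $\lambda$ by
\[
\langle\sigma_v\rangle_{J,g^\pm}=\tanh(\lambda^\pm+g_v^\pm),\qquad\langle\sigma_v\rangle_{J',h}=\tanh(\lambda+h_v).
\]
They do not depend on the fields at $v$. Put $\delta:=(\lambda^+-\lambda^-)/2$. Apply the induction hypothesis at $o=v$, with $h_v$ replaced by $0$ and both $g_v^\pm$ replaced by $-(\lambda^++\lambda^-)/2$. It gives $\delta\le\lambda$. Let
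\[
\pi:=\frac{1-e^{-2h_v}}{1+e^{-2(\lambda+h_v)}} .
\]
By comparing the laws of $\sigma_v$, we see that $\langle\cdot\rangle_{J',h}$ is a mixture of two measures. The one with $\sigma_v$ fixed to $1$ has weight $\pi$, and the one with $h_v$ set to $0$ has weight $1-\pi$.

Let $p$ be the probability of $\sigma_v=-1$ under $g^+$, and $q$ that of $\sigma_v=1$ under $g^-$. Let $p_y,q_y$ be the same probabilities when both fields at $v$ are replaced by $y$. We claim that some $y\in\R$ satisfies
\begin{equation}\label{eq:mix}
(1-\pi)p_y\le p,\qquad(1-\pi)q_y\le q .
\end{equation}
If $p\ge1-\pi$, take $y$ very negative. If $q\ge1-\pi$, take $y$ very positive. Otherwise, let $O_p:=p/(1-p)$ and $O_q:=q/(1-q)$, whose product is $e^{-4(\delta+h_v)}$. The odds of $p/(1-\pi)$ are $O_p/(1-\pi-\pi O_p)$, and similarly for $q$. Both denominators are positive. By the AM--GM inequality and $\delta\le\lambda$,
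\[
(1-\pi-\pi O_p)(1-\pi-\pi O_q)\le\big(1-\pi-\pi e^{-2(\delta+h_v)}\big)^2\le e^{-4h_v}.
\]
So the odds of $p/(1-\pi)$ and $q/(1-\pi)$ have product at least $e^{-4\delta}$. The odds of $p_y$ and $q_y$ have product exactly $e^{-4\delta}$. Choosing $y$ with $p_y=p/(1-\pi)$ proves \eqref{eq:mix}.

The conditional mean of $\sigma_o$ given $\sigma_v$ is increasing in $\sigma_v$ and does not depend on the field at $v$. So \eqref{eq:mix} gives $\mathcal D\le\pi\mathcal D_1+(1-\pi)\mathcal D_0$. Here $\mathcal D_1$ is the half-difference with $\sigma_v$ fixed to $\pm1$ under $g^\pm$, and $\mathcal D_0$ is the half-difference with the common field $y$. By induction, they are bounded by the means of $\sigma_o$ in the two components of $\langle\cdot\rangle_{J',h}$. (When $o=v$, the first bound reads $1\le1$.) Hence $\mathcal D\le\mathcal U$.
\end{proof}

Let $\Lambda_R(i)$ be the box of $\ell^\infty$-radius $R$ around $i$. Consider the Ising model on it with coupling $J$ and field $tY$. Let $\delta_i(R)$ be the difference between the means of the spin at $i$ under plus and minus boundary conditions.

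\begin{lemma}\label{lem:wsm}
If $\beta\le\beta_c$ and $\Lambda_R(i)\subset\Lambda$, then $\E\delta_i(R)\le Ce^{-cR}$.
\end{lemma}

\begin{proof}
Take $k=2D$ and $\mathcal S:=\{v:t|Y_v|\ge K_0+2DJ\}$. The $|Y_v|$ are i.i.d., so $\mathcal S$ is a Bernoulli set of positive density. Assign each edge $\{v,v+e_j\}$ of $\mathbb Z^D$ to $v$. For a suitable $\epsilon>0$, we may realize $\mathcal S$ by marking edges independently with probability $\epsilon$ and taking the vertices that own a marked edge. Set $J'_e=J/2$ on marked edges and $J'_e=J$ elsewhere. Let $h_v$ be $J$ times the number of neighbors of $v$ outside the box. Lemma \ref{lem:dss} with $g^\pm=tY\pm h$ gives $\delta_i(R)\le2\langle\sigma_i\rangle_{J',h}$.

We average over the marks by concavity, as in \cite{OPG}. For $e=\{u,v\}$, the derivative of $\langle\sigma_i\rangle_{J',h}$ in $J_e'$ is
\[
\frac{\langle\sigma_i\sigma_u\sigma_v\rangle-\langle\sigma_i\rangle\langle\sigma_u\sigma_v\rangle}{(\cosh J'_e+\langle\sigma_u\sigma_v\rangle\sinh J'_e)^2},
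\]
where the brackets are evaluated at $J'_e=0$. By GKS this is nonincreasing in $J'_e$. Put $J'':=(1-\epsilon/2)J$. Apply Jensen's inequality one edge at a time, and then GHS, to get
\[
\E\langle\sigma_i\rangle_{J',h}\le\langle\sigma_i\rangle_{J'',h}\le\sum_vh_v\langle\sigma_i\sigma_v\rangle_{J'',0}.
\]
The coupling $J''$ is strictly subcritical, so GKS and (L1) finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
For neighbors $i,j$, GKS gives $\E Z_iZ_j\ge\tanh J$. By \eqref{eq:energy}, $\tr(I_n-I_0)$ is bounded away from zero. In view of Lemma \ref{lem:mle}, it remains to prove LAN and the convergence of $I_n$. We write $o_R(1)$ for a quantity whose norm tends to zero when we take $\limsup_{L\to\infty}$ and then $R\to\infty$.

\smallskip\noindent
\textbf{Proof for $\beta\le\beta_c$.} The argument covers both label distributions. Let $\Lambda'$ be the set of sites at $\ell^\infty$-distance more than $2\sqrt L$ from $\Lambda^c$. The sum $\sum_{i\in\Lambda\setminus\Lambda'}Z_iX_i$ has covariance $|\Lambda\setminus\Lambda'|\,\Id=o(n)$. With $\Sigma_{ij}:=\Cov(Z_i,Z_j\mid X)$, Cauchy--Schwarz therefore gives
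\[
\Id-H_n=\frac1n\sum_{i,j\in\Lambda'}X_iX_j^\top\Sigma_{ij}+o(1)\quad\text{in }L^1 .
\]
Let $i,j\in\Lambda'$ and $R\le\sqrt L$. If $j\notin\Lambda_R(i)$, conditioning on the labels outside $\Lambda_R(i)$ shows that $|\Sigma_{ij}|\le\delta_i(R)$. Since $\delta_i(R)\le2$, Lemma \ref{lem:wsm} gives
\[
\E|X_i||X_j||\Sigma_{ij}|\le Ce^{-c\min(|i-j|,\sqrt L)} .
\]
So the pairs with $j\notin\Lambda_R(i)$ contribute $o_R(1)$ in $L^1$.

For the other pairs, replace $\Sigma_{ij}$ by the covariance on $\Lambda_R(i)\cup\Lambda_R(j)$ with field $tY$ and plus boundary condition. By monotone coupling, the error is at most $C(\delta_i(R)+\delta_j(R))$. These errors also contribute $o_R(1)$. What remains is an average of translates of one square-integrable local function of $X$. By (L2), the conditional law of finitely many labels, given those outside a large box around them, converges uniformly to their law under $\mu^+$. So this average converges in $L^2$ to a constant, which is the same for both label distributions. Letting $R\to\infty$ shows that $H_n$ converges in $L^1$ to a constant matrix. Lemma \ref{lem:crit}(a) applies.

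\smallskip\noindent
\textbf{Proof for $\beta>\beta_c$.} For a cube $\mathcal C$ of side $R$, let $F_{\mathcal C}$ be the log-moment generating function of $Z_{\mathcal C}$, and define
\[
S_{\mathcal C}:=\E\Big[\sum_{i\in\mathcal C}(Z_iX_i-\theta_0)\ \Big|\ X_{\mathcal C}\Big],\qquad G_R:=R^{-D}\Cov(S_{\mathcal C}).
\]
Then $S_\Lambda=\sqrt n\Delta_n$, $G_L=I_n$ and $0\preceq G_R\preceq\Id$. Pack $\Lambda$ periodically with cubes of side $R$, separated by corridors of width $\lceil\sqrt R\rceil$. They cover a fraction $1-o_R(1)$ of $\Lambda$. Let $S':=\sum_{\mathcal C}S_{\mathcal C}$. For $i\notin\mathcal C$, the vector $Z_iX_i-\theta_0$ is centered and independent of $X_{\mathcal C}$. So the tower property gives $\E S_\Lambda S_{\mathcal C}^\top=\Cov(S_{\mathcal C})$.

Given $Z$, the $S_{\mathcal C}$ are independent. Each coordinate $f$ of $\E[S_{\mathcal C}\mid Z]$ is an even function of $Z_{\mathcal C}$, bounded by $K_R:=CR^D$. By evenness, the covariances of these functions can be computed under $\mu^+$. The functions $K_R\sum_{i\in\mathcal C}Z_i\pm f$ are increasing. Hence, for $f'$ attached to another cube $\mathcal C'$, FKG gives
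\[
|\Cov(f,f')|\le K_R^2\sum_{i\in\mathcal C,\,j\in\mathcal C'}\Cov_{\mu^+}(Z_i,Z_j).
\]
By (L3), the sum of these bounds over pairs of distinct cubes is at most $CnR^{2D}e^{-c\sqrt R}$. Consequently,
\begin{equation}\label{eq:super}
0\preceq n^{-1}\Cov(S_\Lambda-S')=G_L-G_R+o_R(1).
\end{equation}
Taking traces gives $\liminf_L\tr G_L\ge\limsup_R\tr G_R$, so $\tr G_L$ converges. The covariance in \eqref{eq:super} is then $o_R(1)$. It follows that $G_L$ is Cauchy, with some limit $\Gamma$.

Let $\tilde F_n(y):=\sum_{\mathcal C}F_{\mathcal C}(y_{\mathcal C})+\sum_i\log\cosh y_i$, where the second sum is over uncovered sites. Then $\sqrt n\,\Delta^{\tilde F_n}(\theta_0)-S'$ is a sum of $n\,o_R(1)$ centered i.i.d.\ vectors. Hence $\E|\Delta_n-\Delta^{\tilde F_n}(\theta_0)|^2=o_R(1)$. The matrix $H^{\tilde F_n}(\theta_0)$ is an average of periodically placed even local functions of $X$. By the ergodic theorem under $\mu^+$, it converges in probability to $p_RG_R+(1-p_R)I_0$, where $p_R$ is the limiting covered fraction. This matrix tends to $\Gamma$ as $R\to\infty$. The derivative of $H^{\tilde F_n}$ in $\theta$ is bounded by $C_Rn^{-1}\sum_i|X_i|^3$, so the convergence is uniform over $|\theta-\theta_0|\le K/\sqrt n$. Lemma \ref{lem:crit}(b) completes the proof.
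\end{proof}

\end{document}
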